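# Symmetrization for fractional elliptic problems: optimal weights and a nonlinear obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the mass concentration comparison for $(-\Delta)^su=f$, $0<s<1$, to an inequality with the singular weights $(r^2-|x|^2)^{-s}$. The exponent $s$ is optimal, and as $s\to1$ the normalized weights concentrate on spheres, in agreement with Talenti's pointwise theorem. We characterize all nonnegative radial weights of finite energy for which a comparison holds, and deduce a pointwise bound with the best constant. For the fractional $p$-Laplacian we show that comparison with the symmetrized problem is false for every $p>2$ and $0<s<1-2/p$: even the maximum of the solution can decrease under symmetrization.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be bounded and open, and let $\Omega^\#=B_R$ be the centered ball of the same measure. We compare the solutions of

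$$(-\Delta)^su=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^N\setminus\Omega,\tag{1.1}$$

$$(-\Delta)^sv=f^\#\ \text{ in }B_R,\qquad v=0\ \text{ in }\mathbb R^N\setminus B_R,\tag{1.2}$$

where $f^\#$ is the Schwarz rearrangement of $|f|$. For $s=1$, Talenti [17] proved that $u^\#\le v$ pointwise. For $0<s<1$, the known result is

$$\int_{B_r}u^\#\,dx\le\int_{B_r}v\,dx\qquad\text{for all }r>0.\tag{1.3}$$

Following work on the spectral operator [6], this was proved by the extension method in [16] and directly by Ferone and Volzone [9, Theorem 3.1]. Ferone, Piscitelli and Volzone [8] extended it to general kernels. The pointwise inequality fails: one-dimensional examples are in [9], and El Karrouchi and Weth [7] showed that on a ball it fails for every bounded radial $f\ge0$ with $f\ne f^\#$. For this reason (1.3) has been regarded as the optimal substitute.

We show that more is true:

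$$\int_{B_r}\frac{u^\#(x)}{(r^2-|x|^2)^s}\,dx\le\int_{B_r}\frac{v(x)}{(r^2-|x|^2)^s}\,dx\qquad\text{for all }r>0.\tag{1.4}$$

These weights *increase* with $|x|$, whereas (1.3) only gives access to decreasing weights. The exponent $s$ cannot be raised. More generally, a radial weight is admissible exactly when its Green potential in $B_R$ is radially nonincreasing.

Our second result concerns the fractional $p$-Laplacian, to which [9] proposed extending (1.3). In the local case the pointwise comparison holds for every $p$ [18]. In [10], Ferone and Volzone treated $p>2$ by comparing $u$ with the solution of an auxiliary *linear* problem, leaving open the comparison with the nonlinear symmetrized problem. We disprove that comparison for every $p>2$ when $s<1-2/p$.

The proof of (1.4) starts from the inequality of [9] for the nonlocal flux of $u^\#$ across spheres. We reprove it without regularity assumptions, keeping the convexity argument of [9] for flat zones. We then test it with a Green potential; duality arguments of this kind are familiar in local symmetrization (see [3]). The weights in (1.4) are M. Riesz's equilibrium densities of balls [13].

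Section 2 contains preliminaries and Section 3 the statements. The counterexamples are in Section 4, the comparison is proved in Section 5, and Section 6 collects further remarks.

## 2. Preliminaries and notation

### 2.1. Rearrangements and mass concentration

Functions are extended by zero, and we write $g(r)$ for the profile of a radial function. We call $g$ *rearranged* if $g=g^\#$ a.e. We write $f\prec g$ if $\int_{B_r}f^\#\le\int_{B_r}g^\#$ for all $r$.

Put $k(z)=\gamma(N,s)|z|^{-N-2s}$, the kernel of $(-\Delta)^s$. The Riesz inequality [14, Theorem 3.7], applied to $\min\{k,n\}$, gives for sets of finite measure

$$\mathcal N(A,C):=\int_A\int_{C^c}k(x-y)\,dy\,dx\ \ge\ \mathcal N(A^\#,C^\#).\tag{2.1}$$

We also use the following fact [15, 2].

**(R)** If $h,g\ge0$ are bounded on a ball $B$, $h\prec g$ and $\int h=\int g$, then there are $f_j\ge0$ on $B$ with $f_j^\#=g^\#$ and $f_j\to h$ weakly-$*$ in $L^\infty(B)$.

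### 2.2. Weak solutions

Let $\mathcal H^s(\Omega)=\{u\in H^s(\mathbb R^N):u=0\text{ a.e. outside }\Omega\}$ and

$$\mathcal E(u,\varphi)=\frac12\iint(u(x)-u(y))(\varphi(x)-\varphi(y))\,k(x-y)\,dx\,dy.$$

In (1.1) we assume $f\in L^m(\Omega)$, with $m\ge2N/(N+2s)$ if $N>2s$ and $m>1$ otherwise. The solution is the unique $u\in\mathcal H^s(\Omega)$ with $\mathcal E(u,\varphi)=\int f\varphi$ for all $\varphi\in\mathcal H^s(\Omega)$. By the Pólya–Szegő inequality [1], $u^\#\in\mathcal H^s(B_R)$.

For $p\ge2$ let

$$(-\Delta_p)^su(x)=\mathrm{P.V.}\int\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+sp}}\,dy.$$

The normalizing constant plays no role. For bounded $f$ on a ball $B$, let $Sf\in W^{s,p}(\mathbb R^N)$ be the weak solution of $(-\Delta_p)^su=f$ in $B$ that vanishes outside $B$. We need three known properties.

**(S1)** $S$ preserves order, and $S(\lambda f)=\lambda^{1/(p-1)}Sf$ for $\lambda>0$. If $f$ is rearranged, so is $Sf$, by the Pólya–Szegő and Hardy–Littlewood inequalities and uniqueness of the minimizer.

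**(S2)** $S$ maps bounded subsets of $L^\infty(B)$ into bounded subsets of a Hölder space on $\mathbb R^N$ [12, Theorem 1.1]. By compactness and uniqueness, weak-$*$ convergence of the data therefore implies uniform convergence of the solutions.

**(S3)** $Sf\in C^{\vartheta}_{\rm loc}(B)$ for every $\vartheta<\min\{1,sp/(p-1)\}$ [4, Theorem 1.4].

### 2.3. Green potentials of radial functions

The Green function of $(-\Delta)^s$ in $B_R$ is [5]

$$G_R(x,y)=\kappa|x-y|^{2s-N}\int_0^{r_0}\frac{t^{s-1}\,dt}{(1+t)^{N/2}},\qquad r_0=\frac{(R^2-|x|^2)(R^2-|y|^2)}{R^2|x-y|^2},$$

with $\kappa=\kappa(N,s)>0$. Write $\mathcal Gw=\int G_R(\cdot,y)w(y)\,dy$, and let $\overline G_R(r,\rho)$ be the mean of $G_R(x,y)$ over $|y|=\rho$ when $|x|=r$. The next formula is essentially classical; compare the boundary version in [7].

**Lemma 2.1.** *For $r\ne\rho$,*

$$\overline G_R(r,\rho)=2\kappa\int_{\max\{r,\rho\}}^R(t^2-r^2)^{s-1}(t^2-\rho^2)^{s-1}t^{3-N-2s}\,dt.\tag{2.2}$$

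*This function of $r$ is nondecreasing for $r<\rho$ and nonincreasing for $r>\rho$.*

*Proof.* With $\omega=y/|y|$ and $\zeta=|y|x/R^2$, differentiation gives

$$\partial_RG_R=2\kappa(R^2-|x|^2)^{s-1}(R^2-|y|^2)^{s-1}R^{3-N-2s}\,\frac{1-|\zeta|^2}{|\omega-\zeta|^N}.$$

The last factor is the Poisson kernel and has mean $1$ in $\omega$. Since $G_R=0$ at $R=\max\{r,\rho\}$, (2.2) follows. Monotonicity for $r<\rho$ is evident. For $r>\rho$, put $t^2=r^2+\xi$ to obtain

$$\kappa\int_0^{R^2-r^2}\xi^{s-1}(1-\rho^2/t^2)^{s-1}t^{-N}\,d\xi,$$

which decreases with $r$. ∎

Consequently, for radial $w\ge0$ and $\tau=r^2$,

$$\mathcal Gw(r)=c\int_\tau^{R^2}(\theta-\tau)^{s-1}Z_w(\theta)\,d\theta,\qquad Z_w(\theta)=\int_0^1(1-\lambda)^{s-1}\lambda^{\frac N2-1}w(\sqrt{\lambda\theta})\,d\lambda,\tag{2.3}$$

where $c=c(N,s)>0$.

**Lemma 2.2.** *Let $w_{\varrho,\alpha}(x)=(\varrho^2-|x|^2)^{-\alpha}\mathbf 1_{B_\varrho}(x)$, restricted to $B_R$.*

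1. *For every $\varrho>0$, $\mathcal Gw_{\varrho,s}$ is bounded and rearranged.*
2. *If $s<\alpha<1$ and $\varrho<R$, then $\mathcal Gw_{\varrho,\alpha}$ is strictly increasing in a left neighborhood of $r=\varrho$.*

*Proof.* Exchange the integrals in (2.3) and substitute $\lambda(\theta-\tau)=(\varrho^2-\lambda\tau)\xi$. This yields

$$\mathcal Gw_{\varrho,\alpha}(r)=c\int_{\{0<\lambda<1,\ \lambda\tau<\varrho^2\}}(1-\lambda)^{s-1}\lambda^{\frac N2-1-s}(\varrho^2-\lambda\tau)^{s-\alpha}\,b(X)\,d\lambda,\tag{2.4}$$

$$b(X)=\int_0^X\xi^{s-1}(1-\xi)^{-\alpha}d\xi,\qquad X=\min\Big\{1,\frac{\lambda(R^2-\tau)}{\varrho^2-\lambda\tau}\Big\}.$$

Let $\lambda_0=\varrho^2/R^2$. For $\lambda\ge\lambda_0$ we have $X=1$. For $\lambda<\lambda_0$,

$$\partial_\tau b(X)=-\frac{\lambda X^{s-1}(1-X)^{1-\alpha}}{\varrho^2-\lambda\tau}<0.\tag{2.5}$$

If $\alpha=s$, both the integrand and the domain in (2.4) decrease with $\tau$. The integral is finite at $\tau=0$ because $b(X)\le C\lambda^s$. This proves 1.

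For 2, let $\tau\uparrow\varrho^2$. By (2.5), the part $\lambda<\lambda_0$ of (2.4) has bounded $\tau$-derivative. The derivative of the other part is a positive multiple of

$$\int_{\lambda_0}^1(1-\lambda)^{s-1}\lambda^{\frac N2-s}(\varrho^2-\lambda\tau)^{s-\alpha-1}d\lambda.$$

This tends to $+\infty$, since $2s-\alpha-2<-1$. ∎

## 3. Main results and remarks

Throughout, $\Phi:[0,\infty)\to[0,\infty)$ is convex with $\Phi(0)=0$.

**Theorem 3.1.** *Let $u$ and $v$ solve (1.1) and (1.2). For every $r>0$ and every $\Phi$,*

$$\int_{B_r}\frac{\Phi(u^\#)}{(r^2-|x|^2)^s}\,dx\le\int_{B_r}\frac{\Phi(v)}{(r^2-|x|^2)^s}\,dx.\tag{3.1}$$

*The exponent is optimal. For every $r\in(0,R)$ and $\alpha\in(s,1)$, inequality (1.4) with $\alpha$ in place of $s$ fails for $\Omega=B_R$ and some smooth positive radial $f$.*

Inequality (1.3) is an average of the inequalities (1.4), because

$$\mathbf 1_{B_r}=\frac{2\sin\pi s}{\pi}\int_0^rt(r^2-t^2)^{s-1}w_{t,s}\,dt.$$

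The converse implication is false: the functions $\mathbf 1_{B_1}\prec2^N\mathbf 1_{B_{1/2}}$ violate (1.4) at $r=1$.

The probability densities $\mu_r=w_{r,s}/\int_{B_r} w_{r,s}$ converge to the uniform measure on $B_r$ as $s\to0$, and to the uniform measure on $\partial B_r$ as $s\to1$. Thus (1.4) interpolates between mass concentration and Talenti's pointwise comparison.

**Theorem 3.2.** *Let $w\in L^1(B_R)$ be radial and nonnegative, with $\int w\,\mathcal Gw<\infty$. The following are equivalent.*

1. *$\mathcal Gw$ is rearranged.*
2. *$\int\Phi(u^\#)w\le\int\Phi(v)w$ for all $\Omega$ with $|\Omega|=|B_R|$, all $f$ and all $\Phi$.*
3. *$\int u^\#w\le\int vw$ for $\Omega=B_R$ and all smooth positive radial $f$.*

*The implication $3\Rightarrow1$ does not require $\int w\,\mathcal Gw<\infty$.*

Theorem 3.1 follows at once from Theorem 3.2 and Lemma 2.2. It also gives pointwise information. For $N>2s$, let $\mathcal I(x)=c_{N,s}|x|^{2s-N}$ be the fundamental solution of $(-\Delta)^s$.

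**Corollary 3.3.** *We have $u^\#(r)\le\int v\,\mu_r\,dx$ for all $r>0$. If $N>2s$, then*

$$u^\#\le C_{N,s}\;\mathcal I*f^\#,\qquad C_{N,s}=\frac{\Gamma(s)\,\Gamma(\frac N2+1-s)}{\Gamma(\frac N2)},\tag{3.2}$$

*and no smaller constant works for all $\Omega$ and $f$.*

Note that $C_{N,s}\to1$ as $s\to1$.

*Proof.* The first claim follows from (1.4), since $u^\#\ge u^\#(r)$ in $B_r$.

Let $\phi_r=\mathcal I*\mu_r$. Lemma 2.1 and (2.4) persist for $R=\infty$, where $G_\infty(x,y)=\mathcal I(x-y)$ and $X=1$. Hence $\phi_r$ is constant in $B_r$, with value

$$\phi_r(0)=\frac{\mathrm B(s,1-s)}{\mathrm B(N/2,1-s)}\,\mathcal I(r)=C_{N,s}\,\mathcal I(r).$$

In particular $C_{N,s}\ge1$. By Lemma 2.1 and the symmetry of $\overline G_\infty$,

$$\phi_r(y)=C_{N,s}\overline G_\infty(0,r)\le C_{N,s}\overline G_\infty(|y|,r)\ \text{ if }|y|<r,\qquad \phi_r(y)\le\overline G_\infty(|y|,r)\ \text{ if }|y|>r.$$

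Since $v\le\mathcal I*f^\#$, we get $u^\#(r)\le\int f^\#\phi_r\le C_{N,s}(\mathcal I*f^\#)(r)$.

Suppose (3.2) holds with a constant $C$. Take $\Omega=B_R$ with $R>1$ and $h=\min\{\mu_1,n\}$. Let $g$ be the multiple of $\mathbf 1_{B_\varepsilon}$ with the same integral as $h$. For small $\varepsilon$ we have $h\prec g$, so (R) and (S2) give $(\mathcal Gh)^\#\le C\,\mathcal I*g$. Letting $\varepsilon\to0$ and then $n,R\to\infty$, we obtain $C_{N,s}\mathcal I(1)\le C\,\mathcal I(x)$ for a.e. $x\in B_1$. Thus $C\ge C_{N,s}$. ∎

**Theorem 3.4.** *Let $N\ge1$, $p>2$ and $0<s<1-2/p$. There are $f\in L^\infty(B_1)$ with $1\le f\le3$, and $\varepsilon,\varrho>0$, such that the solutions of*

$$(-\Delta_p)^su=f,\qquad(-\Delta_p)^sv=f^\#\qquad\text{in }B_1,$$

*vanishing outside $B_1$, satisfy $u^\#\ge(1+\varepsilon)v>0$ in $B_\varrho$.*

In particular $\|u\|_\infty>\|v\|_\infty$, and $u^m\prec v^m$ fails for every $m>0$, including $m=1$ and $m=p-1$.

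## 4. Counterexamples

### 4.1. Inadmissible weights: proof of $3\Rightarrow1$ in Theorem 3.2

Let $h\in C_c^\infty(B_R\setminus\{0\})$ be radial and nonnegative, and let $f=1+\varepsilon h$. Then $Z_h\in C^1[0,R^2]$, and (2.3) gives

$$-\partial_\tau\mathcal Gf=c\Big[(R^2-\tau)^{s-1}Z_f(R^2)-\varepsilon\int_0^{R^2-\tau}\xi^{s-1}Z_h'(\tau+\xi)\,d\xi\Big]>0$$

for small $\varepsilon>0$. So $u=\mathcal Gf$ is rearranged.

Put $\phi=\mathcal Gw\in L^1(B_R)$. Since $f^\#=1+\varepsilon h^\#$, condition 3 and the symmetry of $G_R$ give $\int h\phi\le\int h^\#\phi$. By bounded approximation, $\int_A\phi\le\int_{A^\#}\phi$ for every radial Borel set $A\subset B_R$. For $A=\{\phi>t\}$ this forces $A=A^\#$ up to a null set. Hence $\phi$ is rearranged. ∎

### 4.2. The fractional $p$-Laplacian: proof of Theorem 3.4

Set $B=B_1$, $q=p-1$, $\sigma=sp$, $J(t)=|t|^{q-1}t$ and $K(z)=|z|^{-N-\sigma}$. The hypothesis on $s$ reads

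$$\sigma<q-1.$$

We shall see that a small jump of the datum produces an approximate jump of the solution. We then use it to find a perturbation that lowers all the fluxes without changing the solution near the origin. Fix a unit vector $e$.

• *Step 1: A datum with a small jump.*

Let $g_0=2-|x|$ and $v_0=Sg_0$. Choose $r_*\in(0,1)$ at which the monotone profile of $v_0$ is differentiable. For small $\eta>0$ put

$$g=g_0+\eta\mathbf 1_{B_{r_*}},\qquad v=Sg.$$

By (S1), $v$ is rearranged and $v_0\le v\le(1+\eta)^{1/q}v_0$. Therefore

$$|v(r)-v_0(r_*)|\le C(\eta+|r-r_*|)\qquad\text{for all }r\ge0,\tag{4.1}$$

with $C$ independent of $\eta$.

Since $\sigma<q$, we can fix $\vartheta<\sigma/q$ such that $\beta:=1+\vartheta(q-1)>\sigma$. By (S3) and monotonicity, $v\in C^\vartheta_{\rm loc}(B)\cap BV(\mathbb R^N)$. Hence, for $U\Subset B$,

$$\int_U|v(x+z)-v(x)|^q\,dx\le C_U\min\{|z|^\beta,1\}.$$

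It follows that for a.e. $t\in(0,1)$ the equation holds at $x=te$ with an absolutely convergent integral:

$$\int J(v(x)-v(y))K(x-y)\,dy=g(x).\tag{4.2}$$

• *Step 2: The solution has an approximate jump.*

Given $\Lambda>1$, we claim that for all small $\eta$ there are sets $T_1\subset(r_*-\eta,r_*)$ and $T_2\subset(r_*,r_*+\eta)$ of positive measure with the following property. For $t_i\in T_i$, put $D=t_2-t_1$ and $\Delta=v(t_1)-v(t_2)$. Then $\Delta>0$ and

$$|v(r)-v(t_i)|\le\frac{\Delta}{\Lambda D}|r-t_i|\qquad\text{for }r\le t_1\ (i=1),\quad\text{and for }r\ge t_2\ (i=2).\tag{4.3}$$

Let $n\ge4$ be an integer. The constants in this step are independent of $n$ and $\eta$. By (4.1), the measure $-dv$ gives mass at most $C\eta$ to $[r_*-\eta,r_*+\eta]$. So for some $\ell=n^{-2j-1}\eta$ with $0\le j<n$, it gives mass at most $C\eta/n$ to

$$\Sigma=\{r:\ell/n<|r-r_*|\le n\ell\}.$$

Note that $n^{-2n}\eta\le\ell\le\eta/n$.

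By the weak type $(1,1)$ inequality, there are sets $T_1\subset(r_*-2\ell,r_*-\ell)$ and $T_2\subset(r_*+\ell,r_*+2\ell)$ of positive measure on which (4.2) holds and the maximal function of $-dv|_\Sigma$ is at most $C\eta/(n\ell)$. Use this bound when the interval between $r$ and $t_i$ lies in $\Sigma$, and use (4.1) otherwise. We obtain

$$|v(r)-v(t_i)|\le\frac{C\eta}{n\ell}|r-t_i|\quad\text{in the ranges of (4.3)},\tag{4.4}$$

and $|v(r)-v(t_i)|\le C(\eta/\ell)|r-t_i|$ for all $r$.

Now subtract (4.2) at $x_1=t_1e$ and $x_2=t_2e$, and put $d=|y-r_*e|$. By the last bound, the region $d\le4\ell$ contributes at most $C\eta^q\ell^{-\sigma}$. For $d>4\ell$, (4.1) bounds the difference of the integrands by

$$C\Delta\,m^{q-1}d^{-N-\sigma}+C\ell\,m^qd^{-N-\sigma-1},\qquad m=\min\{\eta+d,1\}.$$

Integrating, and using $\sigma<q-1$ and $\Delta\le C\eta$, we find

$$\eta\le g(x_1)-g(x_2)\le C(\Delta+\ell+\eta^q\ell^{-\sigma})\le C\Delta+C\eta\big(n^{-1}+n^{2n\sigma}\eta^{q-1-\sigma}\big).$$

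Take $n$ large and then $\eta$ small. Then $\Delta\ge c\eta$, with $c>0$ independent of $n$. Since $D\le4\ell$, (4.4) gives (4.3) once $n$ is large in terms of $\Lambda$.

• *Step 3: A two-point inequality for the linearized kernel.*

Put $a(x,y)=q|v(x)-v(y)|^{q-1}K(x-y)$ and

$$h(t,r)=\begin{cases}\ \ |B_r|^{-1}\displaystyle\int_{B_r^c}a(te,y)\,dy,&t<r,\\[3mm]-|B_r|^{-1}\displaystyle\int_{B_r}a(te,y)\,dy,&t>r>0,\end{cases}$$

with $h(t,0)=-a(te,0)$. We claim that, for $\Lambda$ large depending only on $N,s,p$, and $\eta$ small,

$$h(t_1,r)>h(t_2,r)\qquad\text{for all }t_i\in T_i\text{ and }r\in[0,1]\setminus\{t_1,t_2\}.\tag{4.5}$$

If $t_1<r<t_2$, then $h(t_1,r)>0\ge h(t_2,r)$.

Let $r>t_2$. For $|y|>t_2$ put $d=|y-x_2|$. By (4.3), $0\le v(x_2)-v(y)\le\Delta d/(\Lambda D)$. Also $v(x_1)-v(y)=\Delta+v(x_2)-v(y)$ and $|y-x_1|\le d+D$. Hence

$$\frac{a(x_2,y)}{a(x_1,y)}\le\frac{(1+D/d)^{N+\sigma}}{(1+\Lambda D/d)^{q-1}}.$$

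For $0<\xi\le1$ we have $\log(1+\Lambda\xi)\ge\xi\log(1+\Lambda)$. So for large $\Lambda$ the ratio is less than $1$ when $d\ge D$, and at most $1/2$ when $D\le d\le3D$. This proves (4.5) if $r\ge t_2+D$.

If $t_2<r<t_2+D$, the region $d<D$ costs at most

$$\int_{\{|y|>t_2,\ d<D\}}a(x_2,y)\,dy\le C(\Delta/\Lambda)^{q-1}D^{-\sigma},$$

again because $\sigma<q-1$. On the other hand, the ball $B_D(x_2+2De)$ lies outside $B_r$, and the integral of $a(x_1,\cdot)-a(x_2,\cdot)$ over it is at least $c\Delta^{q-1}D^{-\sigma}$. For large $\Lambda$ this gain exceeds the loss.

For $r<t_1$, exchange the roles of $x_1$ and $x_2$ and use the ball $B_D(x_1-2De)$. It lies in $B_{t_1-D}$ when $\eta$ is small. This proves (4.5).

We now fix $\Lambda$ and $\eta$, with $\eta$ so small that the spheres with radii in $T_1\cup T_2$ lie in $A=\{r_*/2<|x|<(1+r_*)/2\}$.

• *Step 4: A perturbation that lowers every flux.*

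For radial $\psi\in C_c^\infty(A)$ define

$$L\psi(x)=\int a(x,y)(\psi(x)-\psi(y))\,dy.$$

With $y=x+z$, the integrand is bounded by $C\min\{|z|^\beta,1\}K(z)$, uniformly in $x$. So $L\psi\in C(\overline B)$. The same bound dominates the difference quotients of $J$, and therefore

$$(-\Delta_p)^s(v+\varepsilon\psi)=g+\varepsilon L\psi+o(\varepsilon)\quad\text{in }B,\tag{4.6}$$

in the weak sense, with a remainder that is $o(\varepsilon)$ in $L^\infty(B)$.

Let $m_\psi(r)$ be the mean of $L\psi$ over $B_r$, with $m_\psi(0)=L\psi(0)$. By the symmetry of $a$,

$$m_\psi(r)=\int_A\psi(x)\,h(|x|,r)\,dx.$$

Moreover $\sup_r\int_A|h(|x|,r)|\,dx<\infty$. Indeed, $h$ is bounded on $A$ for $r\le r_*/4$. For larger $r$, the points $x\in A$ that $\partial B_r$ separates from $x+z$ form a set of measure at most $C\min\{|z|,1\}$, and $\beta>\sigma$.

We claim that $m_\psi<0$ on $[0,1]$ for some $\psi$. Otherwise the subspace $\{m_\psi\}\subset C[0,1]$ misses the open cone of negative functions. By the Hahn–Banach theorem, it is then annihilated by a probability measure $\nu$ on $[0,1]$. Fubini's theorem gives

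$$\int h(t,r)\,d\nu(r)=0\qquad\text{for a.e. }t\in(r_*/2,(1+r_*)/2).$$

Choose such points $t_1\in T_1$ and $t_2\in T_2$ that are not atoms of $\nu$. Subtracting the two identities contradicts (4.5).

• *Step 5: Construction of $f$.*

Fix $\psi$ and $\delta>0$ with $m_\psi\le-2\delta$. Choose a radial Lipschitz function $H$ with $L\psi+\delta\le H\le L\psi+2\delta$, and put $g_\varepsilon=g+\varepsilon H$. Since $g_0'=-1$, the function $g_\varepsilon$ is rearranged for small $\varepsilon>0$. Since $\int_{B_r}H\le0$ for all $r \le 1$, we have $g_\varepsilon\prec g$.

For small $\varepsilon$, the right side of (4.6) is at most $(1-\varepsilon\delta/8)g_\varepsilon$. By (S1),

$$Sg_\varepsilon\ge(1-\varepsilon\delta/8)^{-1/q}\,v\qquad\text{in }B_{r_*/2},\tag{4.7}$$

because $\psi=0$ there. In this ball $v\ge\Delta>0$.

Choose a constant $c$ such that $\tilde g=\max\{g_\varepsilon,c\}$ has the same integral over $B$ as $g$. Then $\tilde g\prec g$: on the annulus where $\tilde g=c$, the integral $\int_{B_r}\tilde g$ is affine in $r^N$, while $\int_{B_r}g$ is concave in $r^N$.

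By (R) and (S2), there are $f_j\ge0$ with $f_j^\#=g$ and $Sf_j\to S\tilde g\ge Sg_\varepsilon$ uniformly. By (4.7), for large $j$ and some $\varepsilon'>0$ we have $Sf_j\ge(1+\varepsilon')v\mathbf 1_{B_{r_*/2}}$. The right side is rearranged, so it also bounds $(Sf_j)^\#$ from below. Take $f=f_j$. ∎

## 5. Proof of the comparison in Theorems 3.1 and 3.2

The implication $2\Rightarrow3$ is trivial, so it remains to prove $1\Rightarrow2$. Put

$$F(r)=\int_{B_r}\int_{B_r^c}(u^\#(x)-u^\#(y))\,k(x-y)\,dy\,dx\in[0,\infty],\qquad M(r)=\int_{B_r}f^\#\,dx.$$

• *Step 1: The flux inequality on level sets.*

Let $z=|u|$, $E_t=\{z>t\}$, $E_t^\#=B_{r(t)}$ and

$$\Psi(t)=\int_{E_t}\int_{E_t^c}(z(x)-z(y))\,k(x-y)\,dy\,dx.$$

Test (1.1) with $\varphi=\operatorname{sgn}(u)T(z)$, where $T(\theta)=|(0,\theta)\cap(t_1,t_2)|$ and $0<t_1<t_2$. We have

$$(u(x)-u(y))(\varphi(x)-\varphi(y))\ge(z(x)-z(y))\big(T(z(x))-T(z(y))\big).$$

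Tonelli's theorem and the Hardy–Littlewood inequality then give $\int_{t_1}^{t_2}\Psi\,dt\le\int_{t_1}^{t_2}M(r(t))\,dt$. So $\Psi(t)\le M(r(t))$ for a.e. $t>0$.

Writing $z(x)-z(y)=(z(x)-t)+(t-z(y))$, we obtain

$$\Psi(t)=\int_t^\infty\mathcal N(E_a,E_t)\,da+\int_0^t\mathcal N(E_t,E_b)\,db.$$

By (2.1), $\Psi(t)\ge F(r(t))$. Hence $F(r(t))\le M(r(t))$ for a.e. $t>0$.

• *Step 2: The flux inequality for all radii.*

By Fatou's lemma, $F$ is lower semicontinuous. So $\{r\ge0:F(r)\le M(r)\}$ is closed, and it contains $0$. Suppose that $(r_1,r_2)$ is a component of its complement. By Step 1, $u^\#$ equals a constant $c$ on the corresponding annulus. For $r_1\le r\le r_2$,

$$F(r)=F_0+\int_{B_r\setminus B_{r_1}}P\,dx+\int_{B_{r_2}\setminus B_r}Q\,dx,\qquad P=k*(c-u^\#)_+,\quad Q=k*(u^\#-c)_+,$$

where $F_0$ does not depend on $r$.

If $r_2=\infty$, then $c=0$ and $P=0$. So $F$ is nonincreasing and $F(r)\le F(r_1)\le M(r)$, a contradiction.

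If $r_2<\infty$, all terms are finite, because $F(r_1)$ and $F(r_2)$ are. The convolution of two rearranged functions is rearranged. Applying this to truncations of $k$, we see that $Q$ is radially nonincreasing and $P$ is radially nondecreasing. Thus $F$ is convex in $r^N$ on $[r_1,r_2]$. Since $M$ is concave in $r^N$ and $F\le M$ at both endpoints, we again have a contradiction. Therefore

$$F(r)\le M(r)\qquad\text{for all }r\ge0.\tag{5.1}$$

• *Step 3: Testing with a Green potential.*

Let $\phi=\mathcal Gw$. The functions $\phi_n=\mathcal G\min\{w,n\}$ increase to $\phi$ and satisfy $\mathcal E(\phi_n,\phi_n)\le\int w\phi<\infty$. Hence $\phi\in\mathcal H^s(B_R)$, and $\mathcal E(\psi,\phi)=\int w\psi$ for all nonnegative $\psi\in\mathcal H^s(B_R)$.

By assumption, $\{\phi>t\}$ is a ball $B_{\rho(t)}$. Tonelli's theorem and (5.1) give

$$\int wu^\#=\mathcal E(u^\#,\phi)=\int_0^\infty F(\rho(t))\,dt\le\int_0^\infty M(\rho(t))\,dt=\int f^\#\phi=\mathcal E(v,\phi)=\int wv.\tag{5.2}$$

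Together with Lemma 2.2, this already proves (1.4).

• *Step 4: Convex functions.*

We show that $\phi^\rho=\mathcal G(w\mathbf 1_{B_\rho})$ is rearranged for every $\rho<R$. By Lemma 2.1, it is nonincreasing on $[\rho,R)$. On $(0,\rho)$ it equals $\phi-\mathcal G(w\mathbf 1_{B_\rho^c})$ a.e., and the subtracted term is nondecreasing there, again by Lemma 2.1. Finally, $\phi^\rho$ is lower semicontinuous by Fatou's lemma, so it has no upward jump at $\rho$.

Thus (5.2) applies to $w\mathbf 1_{B_\rho}$. Given $c\ge0$, choose $B_\rho=\{u^\#>c\}$. Then

$$\int w(u^\#-c)_+=\int_{B_\rho}w(u^\#-c)\le\int_{B_\rho}w(v-c)\le\int w(v-c)_+.$$

Every $\Phi$ is a positive superposition of the functions $(\cdot-c)_+$, $c\ge0$. This proves Theorem 3.2, and hence Theorem 3.1. ∎

## 6. Extensions and remarks

**Remark 6.1 (Equality).** Suppose $f\not\equiv0$ and equality holds in (1.4) for a single $r$. Then $\Omega$ is a ball $B_R(x_0)$ up to a null set, and $f=\pm f^\#(\cdot-x_0)$.

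Indeed, by (2.4) and (2.5), the measure $-d\phi$ for $\phi=\mathcal Gw_{r,s}$ dominates a positive density on $(0,R)$. Equality in (5.2) therefore gives $F=M$ a.e. in $(0,R)$. It follows that $\mathcal E(u^\#,\psi)=\int f^\#\psi$ for all radial $\psi\in C_c^\infty(B_R)$, so $u^\#=v$. Hence

$$\mathcal E(u,u)=\int fu\le\int f^\#u^\#=\mathcal E(u^\#,u^\#).$$

Equality in the fractional Pólya–Szegő inequality holds only for multiples of translates of rearranged functions [11, Theorem A.1]. So $u=\pm v(\cdot-x_0)$, and the claim follows because $v>0$ in $B_R$.

**Remark 6.2 (Measurable kernels).** Equation (1.1) enters Section 5 only through the test in Step 1. That test yields the same inequality for a weak solution of

$$\mathrm{P.V.}\int(u(x)-u(y))\,\mathcal K(x,y)\,dy+c(x)u=f,$$

where $\mathcal K$ is symmetric and measurable, $\mathcal K(x,y)\ge k(x-y)$, and $0\le c\in L^\infty(\Omega)$. Inequalities (3.1) and (3.2) therefore hold for these equations too, with the same $v$. This strengthens the elliptic comparison of [8] when the reference kernel is the fractional one.

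**Remark 6.3 (What remains open).** Theorem 3.4 rules out, for each $p>2$, a comparison valid for all $s\in(0,1)$. We do not claim that the threshold $1-2/p$ is optimal, and we have not decided the range $p>2$, $s\ge1-2/p$. We have also not decided the range $1<p<2$, where the convexity needed for the rearrangement step of [10] is lost.

## References

1. F. J. Almgren, E. H. Lieb, *Symmetric decreasing rearrangement is sometimes continuous*, J. Amer. Math. Soc. 2 (1989).
2. A. Alvino, G. Trombetti, P.-L. Lions, *On optimization problems with prescribed rearrangements*, Nonlinear Anal. 13 (1989).
3. A. Alvino, G. Trombetti, P.-L. Lions, *Comparison results for elliptic and parabolic equations via Schwarz symmetrization*, Ann. Inst. H. Poincaré Anal. Non Linéaire 7 (1990).
4. L. Brasco, E. Lindgren, A. Schikorra, *Higher Hölder regularity for the fractional $p$-Laplacian in the superquadratic case*, Adv. Math. 338 (2018).
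5. C. Bucur, *Some observations on the Green function for the ball in the fractional Laplace framework*, Commun. Pure Appl. Anal. 15 (2016).
6. G. Di Blasio, B. Volzone, *Comparison and regularity results for the fractional Laplacian via symmetrization methods*, J. Differential Equations 253 (2012).
7. Y. El Karrouchi, T. Weth, *On a fractional boundary version of Talenti's inequality in the unit ball*, arXiv:2411.14534.
8. V. Ferone, G. Piscitelli, B. Volzone, *Symmetrization results for general nonlocal linear elliptic and parabolic problems*, arXiv:2311.00632.
9. V. Ferone, B. Volzone, *Symmetrization for fractional elliptic problems: a direct approach*, Arch. Ration. Mech. Anal. 239 (2021); arXiv:2007.13195.
10. V. Ferone, B. Volzone, *Symmetrization for fractional nonlinear elliptic problems*, Discrete Contin. Dyn. Syst. 43 (2023); arXiv:2205.05780.
11. R. L. Frank, R. Seiringer, *Non-linear ground state representations and sharp Hardy inequalities*, J. Funct. Anal. 255 (2008).
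12. A. Iannizzotto, S. Mosconi, M. Squassina, *Global Hölder regularity for the fractional $p$-Laplacian*, Rev. Mat. Iberoam. 32 (2016).
13. N. S. Landkof, *Foundations of Modern Potential Theory*, Springer, 1972.
14. E. H. Lieb, M. Loss, *Analysis*, 2nd ed., Amer. Math. Soc., 2001.
15. L. Migliaccio, *Sur une condition de Hardy, Littlewood, Pólya*, C. R. Acad. Sci. Paris Sér. I 297 (1983).
16. Y. Sire, J. L. Vázquez, B. Volzone, *Symmetrization for fractional elliptic and parabolic equations and an isoperimetric application*, Chinese Ann. Math. Ser. B 38 (2017).
17. G. Talenti, *Elliptic equations and rearrangements*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976).
18. G. Talenti, *Nonlinear elliptic equations, rearrangements of functions and Orlicz spaces*, Ann. Mat. Pura Appl. (4) 120 (1979).
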